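\documentclass[aps,prl,twocolumn,nofootinbib,longbibliography]{revtex4-1}
\usepackage{times}
\usepackage{amsmath,amssymb,bm,amsthm,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathds{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\begin{document}

\title{Negative Conditional Entropy in Stochastic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noisy measurements of shared classical data give rise to discord, and negative conditional entropy has been proposed as the feature that separates quantum states from such stochastic models. We determine how far this separation holds. If a stochastic model can replace Bob's share while Alice's remains quantum, then $S(A|B)\geqslant0$ in every dimension. Thus every state that yields entanglement in state merging is steerable. If the model may replace both shares, the separation fails: there are states with arbitrarily negative conditional entropy whose statistics are exactly classical under all local measurements. In local dimension $d$, the largest merging gain of such a state is $(1+o(1))\ln\ln d$.
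\end{abstract}

\maketitle

State merging gives conditional entropy its operational meaning. Transferring Alice's share of a classical source to Bob costs $H(A|B)\geqslant0$ per copy~\cite{SW}. For a quantum source the cost $S(A|B)$ can be negative, and the parties then finish with spare entanglement~\cite{HOW}.

Quantum discord~\cite{OZ} is another proposed signature of quantumness. Gheorghiu, de Oliveira and Sanders showed, however, that it has a nonzero classical counterpart once measurements are noisy~\cite{GOS}, and this counterpart was later extended to channels~\cite{ZSS}. By working out state merging for a family of two-bit distributions, Ref.~\cite{GOS} located the quantum-classical separation in the sign of the conditional entropy. That comparison is between two formulas. It does not decide whether a stochastic model can reproduce the measurement statistics of a state with $S(A|B)<0$.

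This Letter settles that question. The answer depends on whether the model replaces one share or both, which correspond to local hidden state~\cite{WJD} and local hidden variable~\cite{Werner} models, respectively.

The known results are partial. Separable states have $S(A|B)\geqslant0$~\cite{CA}. For two qubits with maximally mixed marginals, negative conditional entropy implies a Bell violation~\cite{FBB}, and conditional entropies have been related to steering for families with maximally mixed marginals~\cite{KG}. Some entangled states have local models for all measurements~\cite{Barrett,Almeida,Hirsch}, but we know of no earlier example with $S(A|B)<0$. In the other direction, the Khot-Vishnoi game limits the singlet fraction of a local state to $O(\ln^2d/d)$~\cite{BRSW,CABV}. Together with the operational form of the min-entropy~\cite{KRS}, this gives $-S(A|B)\leqslant2\ln\ln d+O(1)$. We halve the leading constant and show that the new constant is optimal.

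We first recall the setting. Systems are finite dimensional, measurements are positive operator-valued measures (POVMs) with finitely many outcomes, and entropies are in nats. In Ref.~\cite{GOS}, Bob reads a classical variable $B$ through a stochastic matrix $M$ and obtains $B'$. The classical discord $H(A|B')-H(A|B)$ is the resulting increase in merging cost. To compare such a description with a quantum state, we allow one stochastic matrix for each measurement.

\begin{definition}
A two-sided stochastic model for $\rho_{AB}$ consists of a probability measure $\mu$ and of stochastic kernels $M_P$, $M_Q$, one for each POVM $P$ of Alice and $Q$ of Bob, such that
\begin{equation}
\tr[\rho\,(P_a\otimes Q_y)]=\int M_P(a|\lambda)\,M_Q(y|\lambda)\,d\mu(\lambda).
\end{equation}
The model is one-sided if $M_P(a|\lambda)=\tr(P_a\alpha_\lambda)$ for some quantum states $\alpha_\lambda$.
\end{definition}

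A state has a two-sided model iff it is Bell local for all POVMs, and a one-sided model iff Bob cannot steer Alice.

\begin{definition}
The stochastic merging gain $G(d)$ is the supremum of $-S(A|B)=S(B)-S(A,B)$ over the states on $\C^d\otimes\C^d$ that have a two-sided model.
\end{definition}

\begin{theorem}\label{thm:main}
i) Every state with a one-sided model has $S(A|B)\geqslant0$. ii) For all sufficiently large $d$,
\begin{equation}
-3\ln\ln\ln d\leqslant G(d)-\ln\ln d\leqslant\ln\ln\ln d+5 .
\end{equation}
\end{theorem}

The kernels need not be linear in the POVM elements, so a model provides no quantum channel to which the data processing inequality could be applied. We use Frenkel's formula for the relative entropy instead~\cite{Frenkel}. In the form given in Ref.~\cite{HT}, it says that for any states $\tau,\tau'$,
\begin{equation}\label{eq:frenkel}
D(\tau\|\tau')=\int_1^\infty\!\Big[\frac{\tr(\tau-\gamma\tau')_+}{\gamma}
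+\frac{\tr(\tau'-\gamma\tau)_+}{\gamma^2}\Big]d\gamma ,
\end{equation}
where $X_+$ is the positive part of $X$. We write $\sigma=\rho_B$ and treat the two kinds of model in turn.

\emph{Case i)} For one-sided models we prove a stronger inequality.

\begin{proposition}\label{prop:one}
If $\rho_{AB}$ has a one-sided model, even if only for Bob's two-outcome measurements, then
\begin{equation}
S(A|B)\geqslant-\ln\int\tr(\alpha_\lambda^2)\,d\mu\geqslant0 .
\end{equation}
\end{proposition}

\begin{proof}
Restrict Bob's space to the support of $\sigma$. For Hermitian $H$ on $A$, put $\rho_H=\tr_A[(H\otimes\one)\rho]$ and $h(\lambda)=\tr(H\alpha_\lambda)$. Let $Q_1$ project onto the positive eigenspace of $\rho_H$. The model for $Q=\{Q_1,\one-Q_1\}$ gives
\begin{equation}\label{eq:plus}
\tr(\rho_H)_+=\int h\,M_Q(1|\lambda)\,d\mu\leqslant\int h_+\,d\mu .
\end{equation}
For $\tau>0$, the derivative of the logarithm and the Kubo-Mori norm are
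\begin{align}
\mathcal L_\tau(X)&=\int_0^\infty(\tau+s)^{-1}X(\tau+s)^{-1}ds,\notag\\
\|X\|_\tau^2&=\tr[X\mathcal L_\tau(X)] .
\end{align}

Suppose first that $\tr\rho_H=\int h\,d\mu=0$. Then $\sigma+\epsilon\rho_H$ is a state for small $\epsilon$. Apply Eq.~\eqref{eq:plus} to $\one+\epsilon H-\gamma\one$ and to $\one-\gamma(\one+\epsilon H)$, and integrate as in Eq.~\eqref{eq:frenkel}. The result is
\begin{equation}
D(\sigma+\epsilon\rho_H\|\sigma)\leqslant\int(1+\epsilon h)\ln(1+\epsilon h)\,d\mu .
\end{equation}
Both sides vanish to first order in $\epsilon$, and their second derivatives give
\begin{equation}\label{eq:fisher}
\|\rho_H\|_\sigma^2\leqslant\int h^2d\mu .
\end{equation}
Adding $c\one$ to $H$ adds $c^2$ to both sides, because $\mathcal L_\sigma(\sigma)=\one$. Hence Eq.~\eqref{eq:fisher} holds for every Hermitian $H$.

Let $\{H_j\}$ be an orthonormal basis of Hermitian operators on $A$, so that $\rho=\sum_jH_j\otimes\rho_{H_j}$. With $\tau=\one\otimes\sigma$,
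\begin{equation}
c:=\|\rho\|_\tau^2=\sum_j\|\rho_{H_j}\|_\sigma^2\leqslant\int\tr(\alpha_\lambda^2)\,d\mu .
\end{equation}
The logarithm is operator concave, so it lies below its tangent at $c\tau$. That is, $\ln Z\leqslant\ln(c\tau)+c^{-1}\mathcal L_\tau(Z)-\one$ for all $Z>0$. Take the trace against $\rho$ with $Z=\rho+\epsilon\one$, and let $\epsilon\to0$. This gives $-S(A|B)=\tr[\rho(\ln\rho-\ln\tau)]\leqslant\ln c$.
\end{proof}

\begin{remark}
Summing Fisher information over an operator basis is the idea behind the steering inequalities of Zhu, Hayashi and Chen~\cite{ZHC}. The link between Eq.~\eqref{eq:frenkel} and the Kubo-Mori norm is due to Hirche and Tomamichel~\cite{HT}.
\end{remark}

\emph{Case ii)} For two-sided models we start with the upper bound. Alice uses the Khot-Vishnoi measurements, analyzed by hypercontractivity as in Ref.~\cite{BRSW}. The improvement comes from giving Bob only two outcomes, so that the dimension enters on Alice's side alone.

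\begin{proposition}\label{prop:upper}
Let $\Lambda=1+e^2\ln(2ed_A)$, where $d_A$ is Alice's dimension. Every state with a two-sided model satisfies
\begin{equation}
-S(A|B)\leqslant\ln\Lambda+\ln\ln\Lambda+2 .
\end{equation}
\end{proposition}

\begin{proof}
Embed $A$ in $\C^{d'}$, where $d'<2d_A$ is a power of two. For a uniformly random vector $u\in\{\pm1\}^{d'}$, put $\rho_u=\langle u|\rho|u\rangle$, an operator on $B$. Then $\rho_u-\sigma$ is a linear combination of the monomials $u_iu_j$ with $i\neq j$. Define the states
\begin{equation}
\tau=2^{-d'}\bigoplus_u\rho_u,\qquad\tau'=2^{-d'}\bigoplus_u\sigma .
\end{equation}
Let $C$ purify $\rho_{AB}$, and let $U$ be the outcome of the POVM $\{2^{-d'}\proj u\}$ on $A$. Each outcome leaves $BC$ pure, so
\begin{equation}\label{eq:holevo}
-S(A|B)=I(U;B)-I(U;C)\leqslant D(\tau\|\tau').
\end{equation}

Bonami's inequality states that $\|h\|_s\leqslant(s-1)\|h\|_2$ for $s\geqslant2$ and polynomials $h$ of degree two on the cube~\cite{OD}. Let $0\leqslant g\leqslant1$ have mean $b$ and degree-two Fourier part $g^{(2)}$. H\"older's inequality gives $\|g^{(2)}\|_2^2=\E[gg^{(2)}]\leqslant b^{1-1/s}(s-1)\|g^{(2)}\|_2$. The choice $s=2+\ln(1/b)$ yields the standard bound
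\begin{equation}\label{eq:level2}
\|g^{(2)}\|_2\leqslant e\,b\ln(e/b).
\end{equation}

The rows of the Walsh-Hadamard matrix form a subgroup of $\{\pm1\}^{d'}$, and each coset is an orthogonal basis. Let $f_\lambda(u)/d'$ be the model probability that Alice obtains $u$ when she measures the coset of $u$. This probability has mean $1/d'$, so $\|f_\lambda^{(2)}\|_2\leqslant e\ln(ed')$.

Given projectors $Q_w$ on $B$ indexed by the cube, let $g_\lambda(w)$ be the model probability that Bob's test $Q_w$ succeeds. Then $\tr(\rho_uQ_w)=\int f_\lambda(u)g_\lambda(w)\,d\mu$. Take the degree-two part in $u$, set $w=u$ and average. With $p=\E\tr(\rho_uQ_u)$ and $q=\E\tr(\sigma Q_u)=\int\E g_\lambda\,d\mu$, we obtain
\begin{equation}
p-q=\!\int\!\E\big[f_\lambda^{(2)}g_\lambda^{(2)}\big]d\mu\leqslant e^2\ln(ed')\,q\ln\frac eq ,
\end{equation}
by the Cauchy-Schwarz inequality, Eq.~\eqref{eq:level2} and the concavity of $b\ln(e/b)$. Thus $p\leqslant\Lambda q\ln(e/q)$.

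If $Q_u$ projects onto the positive eigenspace of $\rho_u-\gamma\sigma$, then $p-\gamma q=\tr(\tau-\gamma\tau')_+$. Maximizing over $q$ bounds this by $\Lambda e^{-\gamma/\Lambda}$. Both numerators in Eq.~\eqref{eq:frenkel} are also at most one. Splitting the integral of the first term at $\gamma=\Lambda\ln\Lambda$ gives
\begin{equation}
D(\tau\|\tau')\leqslant\ln(\Lambda\ln\Lambda)+1/\ln\Lambda+1 ,
\end{equation}
and Eq.~\eqref{eq:holevo} completes the proof.
\end{proof}

We now construct states that attain this bound to leading order. Alice's half of an entangled pair is embedded in a large space by an isometry whose label only Bob holds. Whatever she measures, for most labels the induced measurement on the pair is spread so evenly that a hidden state on Bob's side simulates it. For the few remaining labels, Bob picks the label from a shared list by rejection sampling. Alice recognizes his choice without communication, because the list rarely contains a second exceptional label. Bob cannot know which method is needed, so he holds several systems, called ports, and uses the list on one of them chosen at random.

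Random hidden vectors come from the models of Werner and Barrett~\cite{Werner,Barrett}, rejection sampling from Refs.~\cite{GG,Steiner}, and the arrangement of ports from port-based teleportation~\cite{IH}.

Let $k$ be a large integer and set
\begin{gather}
t=\lceil\ln k\rceil,\qquad\theta=1-1/t,\qquad m=kt,\notag\\
N=\binom{k+m-1}{m},\qquad n=N^4,\qquad R=n^6 .
\end{gather}
Then $2^{k-1}\leqslant N\leqslant[e(t+1)]^k$. In particular $k$, $t$, $m$ and $k^t$ are all $N^{o(1)}$, which justifies the estimates below for large $k$.

On $\C^k$, let $\Delta(X)=[tX+\tr(X)\one/k]/(t+1)$. Let $\omega$ be the maximally entangled state with $\Delta$ applied to one half, so that
\begin{equation}
k\tr[\omega(X\otimes Y)]=\tr[\Delta(X^\T)Y]=\tr[X\Delta(Y^\T)].
\end{equation}
For $X\geqslant0$ of rank one and a unit vector $\zeta$, define
\begin{equation}
K(X,\zeta)=N\langle\zeta|X|\zeta\rangle^m/(\tr X)^{m-1},
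\end{equation}
and set $K(0,\zeta)=0$. For Haar-random $\zeta$,
\begin{equation}\label{eq:K}
K(X,\zeta)\leqslant N\tr X,\quad\E\big[K(X,\zeta)\proj\zeta\big]=\Delta(X).
\end{equation}
To see the identity, take $\tr X=1$. By symmetry the average is a combination of $X$ and $\one$. The moments $\E\langle\zeta|X|\zeta\rangle^j=\binom{k+j-1}{j}^{-1}$ for $j=m,m+1$ identify it as $(\one+mX)/(k+m)$.

\begin{definition}
A POVM $P$ on $\C^n$ is basic if it has $n^2$ elements, each of rank at most one. An isometry $V:\C^k\to\C^n$ is good for $P$ if
\begin{equation}\label{eq:good}
\frac\theta k\sum_xK(V^\dagger P_xV,\beta)\leqslant1
\end{equation}
for every unit vector $\beta\in\C^k$.
\end{definition}

\begin{proposition}\label{prop:labels}
For large $k$ there are isometries $V_1,\ldots,V_R$ such that, for every basic POVM, all but at most $n^3$ of them are good.
\end{proposition}

\begin{proof}
Write $P_x=\proj{w_x}$, and let $W$ have columns $w_x$, so that $WW^\dagger=\one$. Put $\phi_\beta(z)=|\langle\beta|z\rangle|^m/\|z\|^{m-1}$ and
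\begin{equation}
F(W,V,\beta)=\Big[\frac Nk\sum_x\phi_\beta(V^\dagger w_x)^2\Big]^{1/2}.
\end{equation}
Condition~\eqref{eq:good} reads $\theta F^2\leqslant1$. The function $\phi_\beta(z)$ is $2m$-Lipschitz in $z$ and $m\|z\|$-Lipschitz in $\beta$. Since $V$ and $W$ are contractions and $\sum_x\|V^\dagger w_x\|^2=k$, the function $F$ is $2m\sqrt N$-Lipschitz in each argument in the Hilbert-Schmidt norm.

Let $V$ be the first $k$ columns of a Haar-random unitary. Then $\E F^2$ does not depend on $\beta$, and averaging over $\beta$ with Eq.~\eqref{eq:K} gives $\E F^2=1$. Hence $\E F\leqslant1$. An $\ell$-Lipschitz function on $\mathrm U(n)$ exceeds its mean by $s$ with probability at most $\exp[-(n-2)s^2/(24\ell^2)]$~\cite{Meckes}. Therefore
\begin{equation}
\Pr\big[F>1+1/(4t)\big]\leqslant\exp(-N^{5/2}).
\end{equation}

Choose $1/N$-nets in the sets of admissible $\beta$ and $W$. By the volume bound, they need at most $(3N)^{2k}$ and $(3N^3)^{2n^3}$ points. Call $V$ suspect for $W$ if $F>1+1/(4t)$ for some $\beta$ in the net. For fixed $W$ this has probability at most $e^{-N^2}$.

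Draw $V_1,\ldots,V_R$ independently. The probability that some $W$ in the net has at least $n^3$ suspect isometries is at most
\begin{equation}
\big(9N^6R\,e^{-N^2}\big)^{n^3}<1 .
\end{equation}
Fix a family for which this does not happen. Given any $W$, an isometry that is not suspect for the nearest net point satisfies
\begin{equation}
F\leqslant1+\frac1{4t}+\frac{4m}{\sqrt N}\leqslant1+\frac1{2t}\leqslant\theta^{-1/2}
\end{equation}
for all $\beta$, and so it is good.
\end{proof}

With these isometries we define the state. Alice's space is $(\C^t\otimes\C^n)\oplus\C|{\perp}\rangle$, of dimension $d_A=tn+1$. We call the index $j\in\{1,\ldots,t,\perp\}$ her flag. Bob holds $t$ ports $\C^k$ and a classical string of labels $\bm r\in\{1,\ldots,R\}^t$, so $d_B=(kR)^t$. Let $\pi=k^{-t}\one$ be the maximally mixed state of the ports. Let $\omega_j$ denote $\omega$ shared between Alice and port $j$, with the other ports maximally mixed. With $V_r$ acting on Alice's half, put
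\begin{align}
\rho^{\bm r}&=\frac{\theta^2}t\sum_{j=1}^t\proj j\otimes V_{r_j}\omega_jV_{r_j}^\dagger\notag\\
&\quad+(1-\theta^2)\proj{{\perp}}\otimes\pi,\notag\\
\rho_0&=R^{-t}\sum_{\bm r}\rho^{\bm r}\otimes\proj{\bm r},\notag\\
\rho_\star&=\Big(1-\frac1n\Big)\rho_0+\frac1n\,\frac{\one}{d_Ad_B}.\label{eq:state}
\end{align}

\begin{proposition}\label{prop:model}
For large $k$, the state $\rho_\star$ has a two-sided stochastic model.
\end{proposition}

\begin{proof}
The state is block diagonal in the flag and in the labels. We may therefore assume that Alice reads $j$ and then applies a POVM $P^j$ on $\C^n$, and that Bob reads $\bm r$ and then applies a POVM $Q^{\bm r}$ to the ports. Refining the outcomes makes all elements of rank at most one. Each vertex of the polytope $\{c\geqslant0:\sum_xc_xP^j_x=\one\}$ has at most $n^2$ nonzero coordinates, so with private randomness Alice may take every $P^j$ to be basic.

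Her outcomes are $a=(j,x)$ and $a={\perp}$, with POVM elements $P_a$. The statistics of $\rho_0$ are $\Pr(a,\bm r,y)=R^{-t}\tr(Q^{\bm r}_yT^{\bm r}_a)$, where
\begin{gather}
T^{\bm r}_{(j,x)}=\frac{\theta^2}t\,\Xi^{\bm r}_{jx},\qquad T^{\bm r}_\perp=(1-\theta^2)\pi,\notag\\
\Xi^{\bm r}_{jx}=k^{-t}\Delta\big[(V_{r_j}^\dagger P^j_xV_{r_j})^\T\big].
\end{gather}
Here $\Delta[\cdots]$ acts on port $j$ and is tensored with the identity on the other ports. By Proposition~\ref{prop:labels}, Alice can fix sets $\mathcal B_j$ of exactly $n^3$ labels such that $V_r$ is good for $P^j$ whenever $r\notin\mathcal B_j$. We first simulate $\rho_0$ approximately and then cancel the error.

\emph{Shared variable.} It has the following independent and uniformly distributed parts: a port $i$; a label $r_j$ and a unit vector $\beta_j\in\C^k$ for each $j\neq i$; and a list of labels $s_l$ and unit vectors $\zeta_l\in\C^k$ for $l=1,2,\ldots$. Write $\beta=\bigotimes_{j\neq i}\beta_j$.

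\emph{Bob's response.} At step $l$ he sets $r_i=s_l$ and forms $Y_y=\langle\beta|Q^{\bm r}_y|\beta\rangle$. This is a POVM on port $i$ with elements of rank at most one. He stops and outputs $(\bm r,y)$ with probability $K(Y_y^\T,\zeta_l)/(Nk)$, and otherwise moves to the next step. By Eq.~\eqref{eq:K} these probabilities sum to at most one, and the average of their sum over $\zeta_l$ is exactly $1/N$. His stopping step $l_*$ is therefore geometric and independent of $i$, the labels and $\beta$, whatever he measures.

\emph{Alice's response.} She marks a port $j\neq i$ if $r_j\in\mathcal B_j$. She marks port $i$ if $s_l\in\mathcal B_i$ for some $l\leqslant N^2$, and calls the first such step $l'$. If port $i$ is marked, she selects it with probability $\theta$. If she has not selected it, she draws a uniformly random unmarked port, if there is one, and selects that port unless it is $i$.

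Having selected $j\neq i$, she puts $X_x=V_{r_j}^\dagger P^j_xV_{r_j}$ and outputs $(j,x)$ with probability $\theta K(X_x^\T,\beta_j)/k$. These probabilities sum to at most one, by Eq.~\eqref{eq:good} applied to the complex conjugate of $\beta_j$. Having selected $i$, she puts $X_x=V_{s_{l'}}^\dagger P^i_xV_{s_{l'}}$ and outputs $(i,x)$ with probability $\theta\langle\zeta_{l'}|X_x|\zeta_{l'}\rangle$. In all remaining cases she outputs $\perp$.

\emph{Statistics.} Let $\mathcal C$ consist of $i$, all labels including the list, $l_*$ and Alice's selection. Its law does not depend on Bob's measurement, and given $\mathcal C$ the $\beta_j$ remain independent and Haar distributed. By Eq.~\eqref{eq:K},
\begin{equation}\label{eq:accepted}
\E\big[\proj{\zeta_{l_*}}\,1_{\{\text{Bob outputs }y\}}\,\big|\,\mathcal C,\beta\big]=\frac{\Delta(Y_y^\T)}k .
\end{equation}
In particular, $y$ has conditional probability $\tr(Y_y)/k$. The sum of Eq.~\eqref{eq:accepted} over $y$ is $\one/k$, which is also the unconditional mean, and the same calculation applies at every step. So rejection leaves the mean of $\proj{\zeta_l}$ unchanged. Given $\mathcal C$ and $\beta$, each $\proj{\zeta_l}$ with $l\neq l_*$ thus has mean $\one/k$ and is independent of $y$.

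Averaging over $\beta$ now gives $\Pr(a,y|\mathcal C)=\tr(Q^{\bm r}_y\Gamma_a)$. If port $j$ is selected,
\begin{equation}\label{eq:Gamma}
\Gamma_{(j,x)}=
\begin{cases}
\theta\,\Xi^{\bm r}_{jx},&j\neq i,\\
\theta\,\Xi^{\bm r}_{jx},&j=i,\ l'=l_*,\\
\theta\,\tr(X_x)\,\pi/k,&j=i,\ l'\neq l_* .
\end{cases}
\end{equation}
The first line uses Eq.~\eqref{eq:K} for $\beta_j$, the second uses Eq.~\eqref{eq:accepted}, and the third uses the independence just noted. For unselected ports $\Gamma_{(j,x)}=0$. Finally, $\Gamma_\perp=(1-\theta)\pi$ if some port is selected, and $\Gamma_\perp=\pi$ otherwise. In every case
\begin{equation}\label{eq:props}
\Gamma_a\geqslant0,\qquad\sum_a\Gamma_a=\pi,\qquad\tr\Gamma_a\leqslant\tr P_a ,
\end{equation}
and $\Gamma_a$ does not depend on Bob's measurement.

Let $\mathcal E$ be the event that $l_*\leqslant N^2$ and that $s_l\notin\mathcal B_i$ for all $l\leqslant N^2$ other than $l_*$. The pair $(i,\bm r)$ is uniform. It is independent of $\mathcal E$ because the sets $\mathcal B_j$ have equal size. Moreover,
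\begin{equation}
\varepsilon:=1-\Pr(\mathcal E)\leqslant e^{-N}+N^2n^3/R\leqslant2N^{-10}.
\end{equation}
On $\mathcal E$ the third line of Eq.~\eqref{eq:Gamma} does not occur, and the marked ports are exactly those with $r_j\in\mathcal B_j$.

Condition on $\mathcal E$ and $\bm r$, and suppose that $c$ ports are unmarked. Each marked port is selected with probability $\theta/t$. Each unmarked port is selected with probability
\begin{equation}
\frac{t-c}t\cdot\frac1{tc}+\frac{c-1}t\cdot\frac1c=\frac\theta t ,
\end{equation}
where the two terms correspond to $i$ marked and $i$ unmarked. Hence $\E[\Gamma_a|\bm r,\mathcal E]=T^{\bm r}_a$. By Eq.~\eqref{eq:props}, the errors $E^{\bm r}_a=T^{\bm r}_a-\E[\Gamma_a|\bm r]$ satisfy
\begin{equation}\label{eq:error}
\sum_aE^{\bm r}_a=0,\qquad\|E^{\bm r}_a\|_1\leqslant2\varepsilon\tr P_a .
\end{equation}
They depend only on $\bm r$ and on Alice's measurement, so she can compute them.

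\emph{Exact correction.} The parties follow the rules above with probability $1-1/n$. With probability $1/n$ they instead share a uniform $\bm r$ and a Haar-random vector $\psi$ of all the ports, whose joint dimension is $\kappa=k^t$. Bob outputs $(\bm r,y)$ with probability $\langle\psi|Q^{\bm r}_y|\psi\rangle$. Alice outputs $a$ with probability
\begin{equation}
\xi_a=\frac{\tr P_a}{d_A}+(n-1)\kappa\tr\!\big[E^{\bm r}_a\big((\kappa+1)\proj\psi-\one\big)\big].
\end{equation}
By Eq.~\eqref{eq:error}, the $\xi_a$ sum to one and the second term has modulus at most $2\varepsilon n\kappa^2\tr P_a$. They are nonnegative because $2\varepsilon n\kappa^2d_A\leqslant8t\kappa^2/N^2\leqslant1$.

The Haar average of $\langle\psi|Z|\psi\rangle\proj\psi$ is $(Z+\one\tr Z)/[\kappa(\kappa+1)]$, so
\begin{equation}
\E\big[\xi_a\proj\psi\big]=\frac{\tr P_a}{d_A}\pi+(n-1)E^{\bm r}_a .
\end{equation}
The errors cancel in the mixture of the two procedures, leaving
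\begin{equation}
\Pr(a,\bm r,y)=R^{-t}\tr\Big[Q^{\bm r}_y\Big(\frac{n-1}nT^{\bm r}_a+\frac{\tr P_a}{nd_A}\pi\Big)\Big].
\end{equation}
These are exactly the statistics of $\rho_\star$.
\end{proof}

\begin{proposition}\label{prop:entropy}
The state $\rho_\star$ satisfies $-S(A|B)\geqslant\ln k-\ln\ln k-O(1)$.
\end{proposition}

\begin{proof}
The entropy of a mixture is at most the average entropy plus the entropy of the weights. Hence
\begin{equation}
S(A|B)_\omega\leqslant\ln2+\frac{2\ln k}{t+1}-\ln k\leqslant3-\ln k .
\end{equation}
In $\rho_0$ the flags are orthogonal, and Bob's marginal is maximally mixed for each flag. The isometries preserve entropy, and the flag $\perp$ has conditional entropy zero. Since $\theta^2\ln k\geqslant\ln k-2$,
\begin{align}
S(A|B)_{\rho_0}&=H(\text{flag})+\theta^2S(A|B)_\omega\notag\\
&\leqslant\ln(t+1)+5-\ln k .
\end{align}
The white noise in Eq.~\eqref{eq:state} leaves Bob's marginal unchanged. By the same bound on mixtures, it raises $S(A|B)$ by at most $\ln2+2(\ln d_A)/n$.
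\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part i) is contained in Proposition~\ref{prop:one}. The upper bound in ii) follows from Proposition~\ref{prop:upper}, since $\ln\Lambda=\ln\ln d+2+o(1)$.

For the lower bound, take the largest $k$ with $d_B\leqslant d$. As $d_A\leqslant d_B$, we can embed $\rho_\star$ in $\C^d\otimes\C^d$, and Proposition~\ref{prop:model} supplies a model. The bounds on $N$ give $k\leqslant\ln d_B=O(k\ln k\ln\ln k)$. By maximality of $k$, the same bounds hold for $\ln d$. Thus $\ln k\geqslant\ln\ln d-(1+o(1))\ln\ln\ln d$, and Proposition~\ref{prop:entropy} gives $G(d)\geqslant\ln\ln d-(2+o(1))\ln\ln\ln d$.
\end{proof}

We return to discord and state merging. Let $C$ purify $\rho_{AB}$, and let $\mathcal D(A|C)$ be the discord minimized over POVMs on $C$. It is related to the entanglement of formation by~\cite{KW,Fanchini}
\begin{equation}
\mathcal D(A|C)=E_F(A{:}B)+S(A|B).
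\end{equation}
The classical identity of Ref.~\cite{GOS} has the same form, with no entanglement term and a nonnegative conditional entropy. Theorem~\ref{thm:main} shows what survives for quantum states that a stochastic model reproduces. With a one-sided model, $E_F$ can be positive but never exceeds $\mathcal D(A|C)$, and merging Alice's share to Bob yields no entanglement. With a two-sided model, both $E_F-\mathcal D(A|C)$ and the merging yield can reach $(1+o(1))\ln\ln d$, and no more.

\begin{remark}
The entanglement of $\rho_\star$ is available from a single copy. Bob announces $\bm r$, and Alice announces $j$ and inverts $V_{r_j}$. Without postselection, their fidelity with a maximally entangled state of rank $k$ is at least $(1-1/n)\theta^2t/(t+1)\geqslant1-4/\ln k$. A state that is local for all POVMs can therefore be converted deterministically, by local operations and classical communication, into arbitrarily many nearly perfect ebits. The hidden nonlocality of Ref.~\cite{Hirsch} is instead revealed by filters that can fail.
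\end{remark}

In summary, the separation proposed in Ref.~\cite{GOS} holds in all dimensions when only the conditioning system is replaced by noisy classical data. It fails by an unbounded amount when both systems are replaced, and we have found the size of the failure to leading order. Negative conditional entropy thus always certifies steering, whereas the value of $-S(A|B)$ needed to certify Bell nonlocality grows as $\ln\ln d$.

Our models concern one measurement per party on one copy, and our examples require very large dimensions. We have not determined the second-order term of $G(d)$, the smallest $d$ with $G(d)>0$, or whether $S(A|B)<0$ also forces steering from Alice to Bob.

\end{document}
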